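\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\bary}{bar}

\title{Lyapunov Exponents and the Ricci--Reeb Realization Problem}
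\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,\xi)$ be a closed connected cooriented contact manifold of
dimension $2n+1$. We determine which functions occur as the Ricci
curvature, in the Reeb direction, of a smooth compatible metric.
This solves Hozoori's Ricci--Reeb realization problem, posed for $n=1$,
in every dimension. For metrics with rotation constant $\theta$, the
curvature is at most $n\theta^2/2$, and it is identically equal to this
bound exactly in the K-contact case. We prove that any other function
$f$ occurs if and only if $n\theta^2/2-f$ is the squared norm of a smooth
section of $\Sym^2_{\CC}\xi$. In particular, every smooth
$f<n\theta^2/2$ occurs if $n\ge2$, or if $n=1$ and $2e(\xi)=0$.

We also study the problem with the contact form fixed. There the Reeb
dynamics gives a second obstruction: for each invariant measure, the mean
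of $(n\theta^2/2-f)^{1/2}$ is at least the mean length of the vector of
Lyapunov exponents. We prove that there is no further obstruction when
these inequalities are strict.
\end{abstract}

\section{Introduction}

Riemannian metrics compatible with a contact structure have been studied
by Blair~\cite{Blair}, Chern and Hamilton~\cite{CH}, and many others.
Their curvature can carry contact topological information. For example,
Etnyre, Komendarczyk and Massot~\cite{EKM} proved that a sufficiently
pinched positively curved compatible metric on a closed three-manifold
forces universal tightness. The curvature quantity most closely tied to
the contact form is the Ricci curvature of the Reeb vector field, and one
would like to know how much information it contains.

Let $(M^{2n+1},\xi)$, $n\ge1$, be a closed connected cooriented contact
manifold, and fix a constant $\theta>0$. A \emph{compatible metric} with
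rotation constant $\theta$ is a smooth metric
\begin{equation}\label{eq:metric}
 g_{\alpha,J}=\alpha\otimes\alpha+\theta^{-1}d\alpha(\,\cdot\,,J\,\cdot\,).
\end{equation}
Here $\alpha$ is a contact form defining $\xi$ and its coorientation, and
$J$ is a $d\alpha$-compatible complex structure on $\xi$. We denote the
Reeb vector field by $R$ and put $JR=0$. Blair's formula reads
\begin{equation}\label{eq:blair}
 \Ric(R,R)=c_\theta-\frac14\tr\bigl((\Lie_RJ)^2\bigr),
 \qquad c_\theta:=\frac{n\theta^2}{2}.
\end{equation}
It implies $\Ric(R,R)\le c_\theta$. Equality holds everywhere exactly
when $R$ is a Killing field, that is, when the metric is K-contact.
We call $f\in C^\infty(M,\R)$ \emph{realizable} if $f=\Ric(R,R)$ for some
metric \eqref{eq:metric}, and \emph{$\alpha$-realizable} if this can be
achieved with a given form $\alpha$.

The Ricci--Reeb realization problem, posed by Hozoori for three-manifolds
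\cite[Question~1.6]{Hoz1}, asks which functions are realizable.
Hozoori showed that admissible functions can be realized by singular
metrics, which are compatible away from a set of measure zero. He observed
that the singularities cannot always be removed, and left open which
contact topological data decide this. Later he described the
$\alpha$-realizable functions for algebraic Anosov contact forms in
dimension three, by a formula involving two auxiliary functions
\cite[Theorem~7.3]{Hoz2}.

We solve the problem for all closed connected cooriented contact
manifolds. Regard $\xi$ as a complex vector bundle, and give
\[
 E=\Sym^2_{\CC}\xi
\]
a Hermitian metric. Up to unitary isomorphism, $E$ depends only on $\xi$.

\begin{theorem}[Realization for a contact structure]\label{thm:structure}
Let $f\in C^\infty(M,\R)$ be different from the constant function
$c_\theta$. Then $f$ is realizable if and only if
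\begin{equation}\label{eq:square}
 c_\theta-f=\norm{s}^2\qquad\text{for some smooth section $s$ of $E$}.
\end{equation}
In particular, a smooth function $f<c_\theta$ is always realizable when
$n\ge2$. When $n=1$, it is realizable if and only if $2e(\xi)=0$ in
$H^2(M;\Z)$.
\end{theorem}

The necessity of \eqref{eq:square} is immediate from \eqref{eq:blair}, and
the Euler class obstruction in dimension three is known; see~\cite{Hoz1}.
The new assertion is sufficiency. It shows that, apart from the constant
$c_\theta$, the set of realizable functions depends only on the complex
vector bundle $\xi$. For instance, the tight and the overtwisted contact
structures on $S^3$ realize the same functions, with that one exception.
If $\theta$ is allowed to vary, then \emph{every} smooth function is
realizable whenever $n\ge2$, or $n=1$ and $2e(\xi)=0$.

Theorem~\ref{thm:structure} is deduced from a result for a fixed contact
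form $\alpha$. Let $\phi_t$ be its Reeb flow. For a $\phi_t$-invariant
Borel probability measure $\mu$, let $\chi_1(x),\dots,\chi_{2n}(x)$ be the
Lyapunov exponents of $D\phi_t|_\xi$, listed with multiplicity, and put
\begin{equation}\label{eq:Lambda}
 \Lambda_\alpha(\mu)=\int_M\bigl(\chi_1^2+\dots+\chi_{2n}^2\bigr)^{1/2}d\mu .
\end{equation}

\begin{theorem}[Realization for a fixed contact form]\label{thm:form}
Let $f\in C^\infty(M,\R)$.
\begin{enumerate}
\item[\textup{(i)}] If $f$ is $\alpha$-realizable, then \eqref{eq:square}
holds, and every invariant probability measure $\mu$ satisfies
\begin{equation}\label{eq:ergodic}
 \int_M\sqrt{c_\theta-f}\,d\mu\ \ge\ \Lambda_\alpha(\mu).
\end{equation}
\item[\textup{(ii)}] If \eqref{eq:square} holds and \eqref{eq:ergodic} is
strict for every invariant probability measure $\mu$, then $f$ is
$\alpha$-realizable.
\end{enumerate}
\end{theorem}

No hyperbolicity is assumed, and $f$ may attain the value $c_\theta$.
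The cases of equality in \eqref{eq:ergodic} are not decided by
Theorem~\ref{thm:form}; both outcomes occur there
(Remark~\ref{rem:borderline}). They play no role in
Theorem~\ref{thm:structure}.

The proof starts from the observation that \eqref{eq:blair} prescribes a
speed. Along each Reeb orbit, $J$ traces a curve in the symmetric space
$\mathrm{Sp}(2n,\R)/\mathrm U(n)$, and this curve must have speed
$\lambda=\sqrt{c_\theta-f}$. We first construct a complex structure whose
speed is too small, by taking barycenters along long orbit segments. This
is the method of Bochi and Navas~\cite{BN}, used here with a clock that
stops near the zeros of $\lambda$. We then raise the speed by rapid
oscillation, as in convex integration~\cite{Nash,Gromov}. The orbits are
recurrent, so the oscillating equation cannot simply be integrated along
them. We reset its solution on finitely many transverse discs and repair
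the resulting small jumps exactly, by the implicit function theorem.
There is no infinite iteration, and the solution is smooth. Finally, a
contactomorphism and a constant rescaling of $\alpha$ make the
inequalities \eqref{eq:ergodic} strict.

\subsection*{Open problems}
The following question is what remains of the problem for a fixed form.

\begin{problem}
Suppose that $f$ satisfies \eqref{eq:square} and \eqref{eq:ergodic}, with
equality for some measure. When is $f$ $\alpha$-realizable?
\end{problem}

Our oscillations give no uniform control of the other components of the
curvature.

\begin{problem}
Which restrictions does $\xi$ impose on the individual sectional
curvatures of the planes containing $R$?
\end{problem}

\subsection*{Organization of the paper}
Section~\ref{sec:framework} sets up the bundle of complex structures and
proves the necessary conditions. The long-time average is constructed in
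Section~\ref{sec:average}. Section~\ref{sec:oscillation} contains the
oscillation argument and completes the proof of Theorem~\ref{thm:form}.
Theorem~\ref{thm:structure} is proved in Section~\ref{sec:form}.
Section~\ref{sec:consequences} discusses functions attaining the upper
bound and the cases of equality.

\section{Geometric framework and the necessary conditions}
\label{sec:framework}

The form $\alpha$ is fixed until Section~\ref{sec:form}. Formula
\eqref{eq:blair} is \cite[Corollary~7.1]{Blair} when $\theta=2$. The
general case reduces to this one on replacing $g$ by $(\theta/2)^2g$ and
$\alpha$ by $(\theta/2)\alpha$.

\subsection{The bundle of compatible complex structures}
Let $\J\to M$ be the bundle whose fiber $\J_x$ consists of the
$d\alpha$-compatible complex structures on $\xi_x$. Its vertical tangent
spaces are
\[
 T_J\J_x=\{A\in\operatorname{End}(\xi_x):AJ=-JA,\
 d\alpha(\,\cdot\,,A\,\cdot\,)\text{ is symmetric}\}.
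\]
Such an $A$ is self-adjoint for $d\alpha(\,\cdot\,,J\,\cdot\,)$, and we
put $\norm A^2=\frac14\tr(A^2)$. With this metric, $\J_x$ is the symmetric
space $\mathrm{Sp}(2n,\R)/\mathrm U(n)$. It is complete, simply connected
and nonpositively curved, of real dimension $d=n(n+1)$.

For a section $J$ of $\J$, the spaces $T_{J(x)}\J_x$ form a Hermitian
vector bundle $E_J$, with multiplication by $\ii$ given by $A\mapsto JA$.
Let $\langle\cdot,\cdot\rangle$ be the Hermitian product of $(\xi,J)$,
linear in the first variable. Sending the symmetric product $a\cdot b$ to
the map $v\mapsto\langle a,v\rangle b+\langle b,v\rangle a$ gives a complex
isomorphism $E\cong E_J$. Isomorphic complex bundles with Hermitian metrics
are unitarily isomorphic, so we may use any $E_J$ in place of $E$ in
\eqref{eq:square}.

The tensor $\Lie_RJ$ is a section of $E_J$. By \eqref{eq:blair}, the
equation $\Ric(R,R)=f$ is equivalent to
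\begin{equation}\label{eq:speed}
 \norm{\Lie_RJ}=\lambda,\qquad \lambda:=\sqrt{c_\theta-f}.
\end{equation}

\subsection{Displacement and Lyapunov exponents}
Conjugation by $D\phi_t$ lifts the Reeb flow to a flow $\Phi_t$ on $\J$,
which is isometric on fibers. For a section $J$ and a point $x$, define
the curve
\[
 J^x(t)=\Phi_{-t}\bigl(J(\phi_tx)\bigr)=(\phi_t^*J)(x)\in\J_x .
\]
It satisfies
\begin{equation}\label{eq:curve}
 J^x(t+u)=\Phi_{-u}\bigl(J^{\phi_ux}(t)\bigr),\qquad
 \Bigl\lVert\frac{d}{dt}J^x(t)\Bigr\rVert=\norm{\Lie_RJ}(\phi_tx).
\end{equation}
For $T\ge0$, the displacement
\[
 \delta^J_T(x)=\dist\bigl(J^x(0),J^x(T)\bigr)
\]
is continuous in $(T,x)$ and subadditive:
$\delta^J_{S+T}\le\delta^J_S+\delta^J_T\circ\phi_S$.

\begin{lemma}\label{lem:drift}
For every smooth section $J$ and every invariant probability measure $\mu$,
\[
 \Lambda_\alpha(\mu)=\lim_{T\to\infty}\frac1T\int_M\delta_T^J\,d\mu
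 \ \le\ \int_M\norm{\Lie_RJ}\,d\mu .
\]
\end{lemma}

\begin{proof}
Write the polar decomposition of $D\phi_T:\xi_x\to\xi_{\phi_Tx}$ as
$Ue^{H}$. Here $U$ is unitary, and $H$ is self-adjoint and anticommutes
with $J(x)$. The geodesic $e^{-uH}J(x)e^{uH}$, $0\le u\le1$, joins
$J^x(0)$ to $J^x(T)$. Its initial velocity $2J(x)H$ has squared norm
$\tr(H^2)$. Hence
\[
 \delta_T^J(x)^2=\sum_{i=1}^{2n}\bigl(\log\sigma_i(T,x)\bigr)^2,
\]
where the $\sigma_i(T,x)$ are the singular values of $D\phi_T|_{\xi_x}$.
By the theorems of Kingman~\cite{Kingman} and Oseledets~\cite{Oseledets},
the numbers $T^{-1}\log\sigma_i(T,x)$ converge $\mu$-almost everywhere to
the Lyapunov exponents. On the other hand, \eqref{eq:curve} gives
\[
 \delta_T^J(x)\le\int_0^T\norm{\Lie_RJ}(\phi_tx)\,dt .
\]
Thus $\delta_T^J/T$ is uniformly bounded, and dominated convergence gives
the equality. Integrating the last estimate against $\mu$ gives the
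inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}\textup{(i)}]
If $J$ solves \eqref{eq:speed}, then \eqref{eq:square} holds with
$s=\Lie_RJ$, and \eqref{eq:ergodic} follows from Lemma~\ref{lem:drift}.
\end{proof}

\section{Long-time averages of complex structures}\label{sec:average}

In this section and the next, we assume the hypotheses of
Theorem~\ref{thm:form}(ii). The function $\lambda=\norm s$ is continuous
on $M$ and smooth on the open set
\[
 \Omega=\{x\in M:\lambda(x)>0\}.
\]
Fix a smooth section $J_0$ of $\J$, and write $\delta_T=\delta_T^{J_0}$.

\subsection{A uniform bound for the displacement}
The first step is the semi-uniform subadditive ergodic theorem
\cite{Schreiber,SS}. We include the short argument in the form needed here.

\begin{lemma}\label{lem:uniform}
There are $\varepsilon,T_0>0$ and a smooth function $\rho\ge0$, with
$\supp\rho\subset\Omega$ and $\rho<\lambda$ on $\Omega$, such that
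\begin{equation}\label{eq:uniform}
 \delta_T(x)+\varepsilon T\le\int_0^T\rho(\phi_tx)\,dt
 \qquad(x\in M,\ T\ge T_0).
\end{equation}
In particular, every orbit segment of duration $T_0$ meets $\Omega$.
\end{lemma}

\begin{proof}
The function $a_T(x)=\delta_T(x)-\int_0^T\lambda(\phi_tx)\,dt$ is
continuous and subadditive. We claim that
\begin{equation}\label{eq:limsup}
 \limsup_{T\to\infty}\frac1T\max_Ma_T<0 .
\end{equation}
Fix $S>0$. For $T\ge2S$, put $m=\lfloor T/S\rfloor-1$. Given $u\in[0,S]$,
cut $[0,T]$ at the points $u,u+S,\dots,u+mS$. The first and last pieces
have length at most $2S$. Applying subadditivity and averaging over $u$,
we obtain
\begin{equation}\label{eq:blocks}
 a_T(x)\le\frac1S\int_0^Ta_S(\phi_tx)\,dt+C_S,
\end{equation}
with $C_S$ independent of $T$ and $x$.

If \eqref{eq:limsup} fails, there are $x_k\in M$ and $T_k\to\infty$ with
$\liminf a_{T_k}(x_k)/T_k\ge0$. After passing to a subsequence, the
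uniform probability measures on the segments $\phi_{[0,T_k]}(x_k)$
converge weakly to an invariant measure $\mu$. By \eqref{eq:blocks},
$\int a_S\,d\mu\ge0$ for every $S$. Dividing by $S$ and using
Lemma~\ref{lem:drift}, we get $\Lambda_\alpha(\mu)\ge\int\lambda\,d\mu$.
This contradicts the hypothesis.

Thus there are $\varepsilon,T_0>0$ with $a_T\le-2\varepsilon T$ for
$T\ge T_0$. Choose a smooth function $\kappa\ge0$ on $[0,\infty)$ which
vanishes near $0$ and satisfies $u-\varepsilon\le\kappa(u)<u$ for $u>0$.
Then $\rho=\kappa\circ\lambda$ has the required properties.
\end{proof}

\subsection{Barycenters along orbits}
Let $X$ be a complete simply connected Riemannian manifold of nonpositive
curvature, and let $m$ be a compactly supported probability measure on
$X$. The function $p\mapsto\int\dist(p,q)^2\,dm(q)$ is smooth and proper,
with positive definite Hessian~\cite{Karcher}. Its minimum point is the
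barycenter $\bary(m)$. If $Y$ and $Y'$ are bounded $X$-valued random
variables with laws $m$ and $m'$, then
\begin{equation}\label{eq:contraction}
 \dist\bigl(\bary(m),\bary(m')\bigr)\le\mathbb E\,\dist(Y,Y');
\end{equation}
see \cite[Theorem~6.3]{Sturm}.

\begin{proposition}[A slowly moving complex structure]\label{prop:slow}
There is a smooth section $\bar J$ of $\J$ with
$\norm{\Lie_R\bar J}\le\rho$.
\end{proposition}

\begin{proof}
Introduce the clock
\[
 \tau_x(t)=\int_0^t\rho(\phi_ux)\,du .
\]
It is nondecreasing, and $|\tau_x(t)|\ge\varepsilon|t|$ for $|t|\ge T_0$
by \eqref{eq:uniform}. Put $L=T_0\max\rho$. Let $\eta$ be a smooth
compactly supported probability density on $\R$, and let $\psi$ be the
convolution of $\eta$ with the uniform density on $[0,L]$. Define
$\bar J(x)$ to be the barycenter of the image, under $J_0^x:\R\to\J_x$, of
the probability measure
\[
 \psi\bigl(\tau_x(t)\bigr)\,\rho(\phi_tx)\,dt .
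\]
These densities are smooth in $(t,x)$ and supported in a fixed compact
interval. The function minimized by $\bar J(x)$ is therefore smooth on the
total space $\J$, with positive definite Hessian along the fibers. By the
implicit function theorem, $\bar J$ is smooth.

Fix $x$, and set
\[
 t(\sigma)=\min\{t:\tau_x(t)=\sigma\},\qquad
 \gamma(\sigma)=J_0^x\bigl(t(\sigma)\bigr).
\]
The map $\gamma$ is Borel and locally bounded, though it need not be
continuous. Let $b(a)$ be the barycenter of the image under $\gamma$ of
$\psi(\sigma-a)\,d\sigma$. We have $t(\tau_x(u))=u$ whenever
$\rho(\phi_ux)>0$, and $\tau_{\phi_ux}(t)=\tau_x(t+u)-\tau_x(u)$. Since
barycenters commute with isometries, \eqref{eq:curve} and a change of
variables give
\begin{equation}\label{eq:reparam}
 \bar J^x(u)=b\bigl(\tau_x(u)\bigr).
\end{equation}
It remains to show that $b$ is $1$-Lipschitz.

For every $\sigma$, the time $t(\sigma+L)-t(\sigma)$ is at least
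$L/\max\rho=T_0$. Applying \eqref{eq:uniform} at $\phi_{t(\sigma)}x$, we
find
\[
 \dist\bigl(\gamma(\sigma),\gamma(\sigma+L)\bigr)\le L .
\]
Let $Z$ and $U$ be independent random variables, with $Z$ of density
$\eta$ and $U$ uniform on $[0,L]$. For $0<h<L$, put $U'=U+L$ if $U<h$, and
$U'=U$ otherwise. Then $U'$ is uniform on $[h,L+h]$. By
\eqref{eq:contraction},
\[
 \dist\bigl(b(a),b(a+h)\bigr)
 \le\mathbb E\,\dist\bigl(\gamma(a+Z+U),\gamma(a+Z+U')\bigr)
 \le\frac hL\cdot L=h .
\]
Hence $b$ is $1$-Lipschitz. By \eqref{eq:reparam}, the speed of $\bar J^x$
at $u=0$ is at most $\tau_x'(0)=\rho(x)$.
\end{proof}

\section{Oscillation and exact correction}\label{sec:oscillation}

We now regard $s$ as a section of $E_{\bar J}$, and write
$\bar v=\Lie_R\bar J$. By Proposition~\ref{prop:slow},
\begin{equation}\label{eq:sub}
 \supp\bar v\subset\Omega,\qquad
 \norm{\bar v}<\lambda\quad\text{on }\Omega .
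\end{equation}

\subsection{Disjoint flow boxes}
By a Darboux chart we mean coordinates $(y,z)\in\R^{2n}\times\R$ in which
\begin{equation}\label{eq:darboux}
 \alpha=dz+\omega_0(y,dy),
\end{equation}
where $\omega_0$ is the standard symplectic bilinear form. In such a chart
$R=\partial_z$. A \emph{horizontal disc} is a closed round disc in a
hyperplane $\{z=\mathrm{const}\}$. For a horizontal disc $D$, we write $D'$
for the concentric disc of half the radius. The following selection of
sections is familiar from Wilson's work~\cite{Wilson}.

\begin{lemma}\label{lem:boxes}
Let $O\subset M$ be an open set which meets every orbit segment of some
fixed duration. There are $\ell,T>0$ and finitely many horizontal discs
$D_i$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] The boxes
$B_i=\phi_{[0,\ell]}(D_i)\cong[0,\ell]\times D_i$ are pairwise disjoint.
Each lies in $O$ and in the Darboux chart of $D_i$.
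\item[\textup{(b)}] Every orbit segment of duration $T$ contains a segment
$\phi_{[0,\ell]}(y)$ with $y\in D_i'$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1$ be the given duration. By compactness of $M$, some compact set
$K\subset O$ meets every orbit segment of duration $T_1$. Cover $K$ by
finitely many cylinders $\{|y|<r,\ |z|<r\}$, each chosen so that
$\{|y|\le2r,\ |z|\le r\}$ lies in a Darboux chart contained in $O$.

We treat the cylinders in turn. The discs already chosen are compact and
transverse to $R$, so they meet each segment $\{y\}\times[-r,r]$ of the
current cylinder in a finite set. For each $y$ with $|y|\le r$, we can
therefore choose a small horizontal disc which is centered on the interior
of this segment and misses all the earlier discs. Select finitely many of
these discs so that the projections of the corresponding half-size discs
cover $\{|y|\le r\}$. A small change of their heights makes them pairwise
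disjoint.

At the end, the discs are disjoint, and every point of $K$ is within flow
time $2r_{\max}$ of some $D_i'$. Here $r_{\max}$ is the largest of the
numbers $r$. Take $\ell$ small and $T=T_1+4r_{\max}+\ell$.
\end{proof}

\subsection{Loops with prescribed mean and an averaging lemma}
Let $x\in\Omega$, and let $v\in(E_{\bar J})_x$ satisfy
$\norm v<\lambda(x)$. Decompose $v=\zeta s(x)+v^\perp$, with $\zeta\in\CC$
and $v^\perp$ orthogonal to the complex line of $s(x)$. Put
\[
 k=\bigl(1-\norm{v^\perp}^2/\lambda(x)^2\bigr)^{1/2},\qquad a=\zeta/k .
\]
Then $|a|<1$. For $\vartheta\in\R/2\pi\Z$, define
\[
 w(x,v,\vartheta)=v^\perp+
 k\,\frac{e^{\ii\vartheta}+a}{1+\bar ae^{\ii\vartheta}}\,s(x).
\]
This is smooth in all variables. The fraction has modulus one and mean
value $a$. Consequently,
\begin{equation}\label{eq:loops}
 \norm{w(x,v,\vartheta)}=\lambda(x),\qquad
 \frac1{2\pi}\int_0^{2\pi}w(x,v,\vartheta)\,d\vartheta=v .
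\end{equation}
For $v=0$ the formula reads $w(x,0,\vartheta)=e^{\ii\vartheta}s(x)$, and we
use this as the definition at all points of $M$. By \eqref{eq:sub}, the
map $(x,\vartheta)\mapsto w(x,\bar v(x),\vartheta)$ is then smooth on all
of $M\times\R/2\pi\Z$, including the zeros of $s$.

Next, fix a function $F\in C^\infty(M,\R)$ such that
$RF,R^2F,\dots,R^{2n+2}F$ have no common zero. It exists by Thom's
transversality theorem, because these $2n+2$ conditions define a
submanifold of the jet space whose codimension exceeds $\dim M$. For every
$x$, the critical points of $t\mapsto F(\phi_tx)$ are isolated.

\begin{lemma}[Averaging]\label{lem:averaging}
Let $Z$ be a compact metric space, and let $x:Z\to M$ and $q_0:Z\to\R^m$
be continuous. Let $G(t,q,\vartheta;z)\in\R^m$ be continuous on
$[0,T]\times\R^m\times(\R/2\pi\Z)\times Z$, with continuous derivative in
$q$. Suppose that the solutions of
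\[
 \dot q_N=G\bigl(t,q_N,NF(\phi_tx(z));z\bigr),\qquad q_N(0)=q_0(z),
\]
exist on $[0,T]$ and are bounded independently of $N$ and $z$. Then, as
$N\to\infty$, they converge uniformly in $(t,z)$ to the solutions of
\[
 \dot q=\frac1{2\pi}\int_0^{2\pi}G(t,q,\vartheta;z)\,d\vartheta,\qquad
 q(0)=q_0(z).
\]
\end{lemma}

\begin{proof}
Let $N_j\to\infty$ and $z_j\to z$, and write $F_j(t)=F(\phi_tx(z_j))$. The
corresponding solutions are uniformly Lipschitz, so a subsequence converges
uniformly to a curve $q$. Solutions of the averaged equation are unique
and depend continuously on $z$. It therefore suffices to show that $q$
solves that equation.

For a smooth function $c$ and an integer $l\ne0$, we have
\[
 \int_0^tc(u)\,e^{\ii lN_jF_j(u)}\,du\longrightarrow0 .
\]
Indeed, remove intervals of arbitrarily small total length around the
finitely many critical points of $F(\phi_ux(z))$. On the remaining
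intervals, $|F_j'|$ is bounded below for large $j$, and $F_j''$ is bounded.
Integration by parts bounds their contribution by $O(N_j^{-1})$.

Now approximate $G(u,q(u),\vartheta;z)$ uniformly by trigonometric
polynomials in $\vartheta$ with coefficients smooth in $u$. We may then
pass to the limit in the integral form of the equation, and only the mean
over $\vartheta$ remains.
\end{proof}

\subsection{A solution with small jumps}
For $J\in\J_x$, let
\[
 P_J:T_{\bar J(x)}\J_x\longrightarrow T_J\J_x
\]
be parallel transport along the geodesic from $\bar J(x)$ to $J$. It is an
isometry, and it depends smoothly on $J\in\J$. Let $\widehat R$ be the
generator of $\Phi_t$. A section $v$ of $E_{\bar J}$ defines a vector field
$\widehat R+Pv$ on $\J$. This field is complete, since $Pv$ is vertical and
bounded. A section $J$ satisfies
\begin{equation}\label{eq:control}
 \Lie_RJ=P_Jv
\end{equation}
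exactly when the curves $t\mapsto J(\phi_tx)$ are integral curves of
$\widehat R+Pv$. In that case $\norm{\Lie_RJ}=\norm v$. Set
\[
 w_N(x)=w\bigl(x,\bar v(x),NF(x)\bigr),\qquad
 V_N=\widehat R+Pw_N,\qquad V=\widehat R+P\bar v .
\]
The flow of $V$ preserves the graph of $\bar J$.

Pulled back by $\Phi_t$ to the initial fiber, an integral curve of $V_N$
has speed at most $\max\lambda$. We may thus apply
Lemma~\ref{lem:averaging} in finitely many local trivializations
$\J_x\cong\R^d$. By \eqref{eq:loops}, the flow of $V_N$ converges to the
flow of $V$, uniformly for bounded nonnegative times and for initial points
in a compact set.

Apply Lemma~\ref{lem:boxes} with $O=\Omega$. Over each disc $D_i$, use the
exponential map at $\bar J$ and a frame of $E_{\bar J}$ to identify the
fibers of $\J$ with $\R^d$. Extend this trivialization over $B_i$ by the
flow of $V$. We obtain coordinates
\[
 (t,y,q)\in[0,\ell]\times D_i\times\R^d
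\]
in which $V=\partial_t$ and $\bar J=\{q=0\}$. Equation \eqref{eq:control}
becomes
\begin{equation}\label{eq:boxcontrol}
 \partial_tq=A(t,y,q)\bigl(v(t,y)-\bar v(t,y)\bigr),
\end{equation}
where $A(t,y,q):(E_{\bar J})_{(t,y)}\to\R^d$ is a smooth family of linear
isomorphisms.

Choose smooth functions $\kappa_i:D_i\to[0,1]$, equal to $1$ on $D_i'$ and
supported in the interior of $D_i$. Put
\[
 \Sigma=\bigcup_i\ \{\ell/2\}\times\supp\kappa_i\ \subset M .
\]

\begin{lemma}\label{lem:jumps}
There are smooth sections $J_N$ of $\J$ over $M\setminus\Sigma$ which
satisfy $\Lie_RJ_N=P_{J_N}w_N$ and converge uniformly to $\bar J$ as
$N\to\infty$.
\end{lemma}

\begin{proof}
Define a transport along Reeb orbits as follows. Follow the flow of $V_N$,
and whenever the orbit crosses a point $(\ell/2,y)$ of a box $B_i$, apply
the map
\[
 q\longmapsto\bigl(1-\kappa_i(y)\bigr)q .
\]
For $x\notin\Sigma$ and $T'\ge T$, let $J_N(x)$ be the result of
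transporting $\bar J(\phi_{-T'}x)$ to $x$, where only crossings in the
interior of the segment are counted. By Lemma~\ref{lem:boxes}(b), one of
the crossings during the last $T$ units of time has $\kappa_i(y)=1$. This
crossing sends the whole fiber to $\bar J$. Hence $J_N(x)$ does not depend
on $T'$.

Given $x\notin\Sigma$, choose $T'$ with $\phi_{-T'}x\notin\Sigma$. The
segment meets the compact set $\Sigma$ at finitely many interior times.
Nearby segments can meet $\Sigma$ only near these times. There they cross
the discs $\{\ell/2\}\times D_i$ transversally, at times and points
depending smoothly on $x$. Thus $J_N$ is smooth near $x$. It satisfies the
stated equation by construction.

Finally, take $T'=T$. Consecutive crossings are at least $\ell$ apart in
time, so the transport is a composition of a bounded number of flow maps
and jump maps. The jump maps are continuous, are independent of $N$, and
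fix $\bar J$. The flow maps converge uniformly on compact sets to maps
preserving $\bar J$. Induction on the number of factors gives the uniform
convergence.
\end{proof}

\subsection{Removal of the jumps}

\begin{proof}[Proof of Theorem~\ref{thm:form}\textup{(ii)}]
By \eqref{eq:loops} and Lemma~\ref{lem:jumps}, the section $J_N$ solves
\eqref{eq:speed} on $M\setminus\Sigma$. For large $N$, we modify it inside
each box. The boxes are disjoint, so we treat one of them,
$B=[0,\ell]\times D$, and drop the index. In the coordinates above, write
\[
 q_N^-(y)=J_N(0,y),\qquad q_N^+(y)=J_N(\ell,y).
\]
These are smooth maps $D\to\R^d$ which tend uniformly to zero.

Choose a smooth function $\beta:[0,\ell]\to[0,1]$, equal to $0$ near $0$
and to $1$ near $\ell$. For $p\in\R^d$, put
\[
 v^p(t,y)=\bar v(t,y)+\beta'(t)\,A\bigl(t,y,\beta(t)p\bigr)^{-1}p .
\]
Since $B$ is a compact subset of $\Omega$, \eqref{eq:sub} gives $r>0$ such
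that $\norm{v^p}<\lambda$ on $B$ for $|p|\le r$. For $v=v^p$, the solution
of \eqref{eq:boxcontrol} starting at $0$ is
\begin{equation}\label{eq:explicit}
 q(t)=\beta(t)p .
\end{equation}

Now consider \eqref{eq:boxcontrol} with
\begin{equation}\label{eq:wp}
 v(t,y)=w\bigl((t,y),v^p(t,y),NF(t,y)\bigr).
\end{equation}
Let $Q_N(y,q_0,p)$ be the value at $t=\ell$ of the solution with initial
value $q_0$. By \eqref{eq:loops}, these solutions have speed $\lambda$.
Hence they remain in a fixed compact set for $|q_0|,|p|\le r$. Their
derivatives with respect to $p$ solve the variational equation. That
equation is linear and inhomogeneous, and its coefficients are bounded
independently of $N$, because the phase $NF$ does not depend on $p$.

We may therefore apply Lemma~\ref{lem:averaging} to the pair
$(q,\partial_pq)$. It shows that $Q_N$ and $\partial_pQ_N$ converge
uniformly to $Q$ and $\partial_pQ$, where $Q$ is the endpoint map of
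\eqref{eq:boxcontrol} with $v=v^p$. By \eqref{eq:explicit}, we have
$Q(y,0,p)=p$. Consequently, for large $N$, the maps
\[
 \Psi_y(p)=p-Q_N\bigl(y,q_N^-(y),p\bigr)+q_N^+(y)
\]
satisfy
\[
 \norm{\partial_p\Psi_y}\le\frac12\quad\text{for }|p|\le r,\qquad
 |\Psi_y(0)|\le\frac r4,
\]
for all $y\in D$. Fix $N$ so that this holds in every box. Each $\Psi_y$ is
a contraction of the closed ball of radius $r$. Its unique fixed point
$p(y)$ satisfies $|p(y)|\le r/2$ and
\begin{equation}\label{eq:match}
 Q_N\bigl(y,q_N^-(y),p(y)\bigr)=q_N^+(y).
\end{equation}
By the implicit function theorem, $p$ is smooth. If $y\notin\supp\kappa$,
then $J_N$ has no jump on the segment through $y$, so $p=0$ solves
\eqref{eq:match}. Uniqueness gives $p(y)=0$ for these $y$.

Define $J$ on $B$ as the solution of \eqref{eq:boxcontrol} and
\eqref{eq:wp} with $p=p(y)$ and initial value $q_N^-(y)$. It is smooth,
and $\norm{\Lie_RJ}=\lambda$ by \eqref{eq:loops}. It agrees with $J_N$ for
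$y\notin\supp\kappa$. Near $t=0$ and $t=\ell$ we have $\beta'=0$, so $J$
and $J_N$ solve the same ordinary differential equation there. They have
the same values at $t=0$, and also at $t=\ell$ by \eqref{eq:match}.
Therefore $J=J_N$ near the whole boundary of $B$.

Extending by $J_N$ outside the boxes, we obtain a smooth solution of
\eqref{eq:speed} on $M$. By \eqref{eq:blair}, the metric $g_{\alpha,J}$
has $\Ric(R,R)=f$.
\end{proof}

\section{The choice of the contact form}\label{sec:form}

Multiplying $\alpha$ by a large constant makes the right-hand side of
\eqref{eq:ergodic} small. This does not help if an invariant measure is
supported in $\{f=c_\theta\}$. The next lemma removes such measures.

\begin{lemma}\label{lem:engulf}
Let $O\subset M$ be a nonempty open set. There are a contact form for
$\xi$ and $T>0$ such that every Reeb orbit segment of duration $T$
meets $O$.
\end{lemma}

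\begin{proof}
Start with any contact form $\alpha_0$, and apply Lemma~\ref{lem:boxes} to
the open set $M$. We first replace each $D_i'$ by finitely many disjoint
discs which can be contracted by contact isotopies.

Work in the Darboux chart of $B_i$, and identify $D_i$ with its projection
to $\R^{2n}$. The maps
\[
 H_{(y_0,z_0)}(y,z)=\bigl(y+y_0,\ z+z_0-\omega_0(y_0,y)\bigr)
\]
preserve the form \eqref{eq:darboux}. For $h>0$, consider the discs
\[
 \Delta(y_0,z_0)=H_{(y_0,z_0)}\bigl(\{|y|\le\sqrt{2n}\,h,\ z=0\}\bigr).
\]
Each is a graph over the ball of radius $\sqrt{2n}\,h$ about $y_0$, and
has diameter $O(h)$ for $(y_0,z_0)\in B_i$. Let $y_0$ range over those
points of $h\Z^{2n}$ whose balls meet $D_i'$. These balls cover $D_i'$.

Fix an integer $m>2\sqrt{2n}$. To each class in $(\Z/m\Z)^{2n}$ assign a
height strictly between the bottom and the top of $B_i$, with distinct
heights for distinct classes, independently of $h$. For each $y_0$, let
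$z_0$ be the height assigned to the class of $y_0/h$. Discs in the same
class have disjoint projections. For small $h$, discs in different classes
are disjoint as well, and all of the discs lie in the interior of $B_i$.

Doing this in every box, we obtain finitely many disjoint discs
$\Delta_j$ which together meet every orbit segment of duration $T$. The
contact flow $(y,z)\mapsto(e^{-u}y,e^{-2u}z)$, conjugated by
$H_{(y_0,z_0)}$, maps $\Delta(y_0,z_0)$ into itself for $u\ge0$ and
contracts it to its center. Cutting off the contact Hamiltonians in
disjoint neighborhoods of the discs, we get a contact flow $C_u$ on $M$
which contracts every $\Delta_j$ to its center.

Since $M$ is connected, contact isotopies act transitively on
configurations of any fixed number of distinct points~\cite{Boothby}.
Choose the endpoint $G$ of a contact isotopy which takes all the centers
into $O$. For large $u$, the contactomorphism $G\circ C_u$ takes all the
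discs $\Delta_j$ into $O$. The pushforward of $\alpha_0$ by $G\circ C_u$
is the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The necessity of \eqref{eq:square} is part of Theorem~\ref{thm:form}(i).
Conversely, assume \eqref{eq:square}. Since $f$ is not the constant
$c_\theta$, the open set $\Omega=\{\lambda>0\}$ is nonempty. Choose
$\alpha$ and $T$ by Lemma~\ref{lem:engulf} with $O=\Omega$. The continuous
function
\[
 x\longmapsto\frac1T\int_0^T\lambda(\phi_tx)\,dt
\]
has a positive minimum $m_0$. Thus $\int\lambda\,d\mu\ge m_0$ for every
invariant probability measure $\mu$.

For a constant $c>0$, the Reeb vector field of $c\alpha$ is $R/c$. Its flow
has the same invariant measures, and its Lyapunov exponents are divided by
$c$. If $J_0$ is any compatible complex structure, Lemma~\ref{lem:drift}
gives
\[
 \Lambda_{c\alpha}(\mu)=\frac1c\Lambda_\alpha(\mu)
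 \le\frac1c\max_M\norm{\Lie_RJ_0}.
\]
For large $c$ this is less than $m_0$. By Theorem~\ref{thm:form}(ii), $f$
is $c\alpha$-realizable.

Finally, for $f<c_\theta$, condition \eqref{eq:square} holds if and only if
$E$ has a nowhere vanishing section. When $n\ge2$, the real rank $n(n+1)$
of $E$ exceeds $2n+1$, so a generic section has no zeros. When $n=1$, the
complex line bundle $E=\xi\otimes_{\CC}\xi$ has such a section exactly when
its Euler class $2e(\xi)$ vanishes.
\end{proof}

\begin{remark}
The initial form $\alpha_0$ in Lemma~\ref{lem:engulf} is arbitrary. Hence
the Reeb flow in Theorem~\ref{thm:structure} can be taken to be conjugate,
after a constant change of time, to any prescribed Reeb flow of $\xi$.
\end{remark}

\section{The upper bound and the cases of equality}\label{sec:consequences}

\subsection{Functions attaining the upper bound in dimension three}
Let $n=1$. At a point where $f=c_\theta$, condition \eqref{eq:square}
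forces the Hessian of $f$ to have rank at most two. Thus the value
$c_\theta$ is never a nondegenerate maximum of a realizable function. For
maxima along curves, Theorem~\ref{thm:structure} becomes a homological
criterion.

\begin{corollary}
Let $n=1$ and $f\le c_\theta$. Suppose that $\Gamma=\{f=c_\theta\}$ is a
smooth link along which the normal Hessian of $f$ is nondegenerate. Then
$f$ is realizable if and only if $\Gamma$ can be oriented so as to be
Poincar\'e dual to $2e(\xi)$.
\end{corollary}

\begin{proof}
If $c_\theta-f=\norm s^2$, the hypothesis says that $s$ is transverse to
the zero section and has zero set $\Gamma$. This gives the required
orientation.

Conversely, such an orientation gives a transverse section $s_0$ of $E$
with oriented zero set $\Gamma$. Choose a unitary trivialization of $E$ on
a tubular neighborhood $U$ of $\Gamma$. The normal bundle of $\Gamma$ is
trivial. After shrinking $U$, the Morse--Bott lemma therefore gives a
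submersion $\zeta:U\to\CC$ with $c_\theta-f=|\zeta|^2$. On each component
of $U$, we may conjugate $\zeta$ and multiply it by a function of modulus
one. In this way we arrange that $\zeta/|\zeta|$ and $s_0/\norm{s_0}$ have
the same degrees on a meridian and on a longitude. They are then homotopic
on $U\setminus\Gamma$. Hence $E$ has a smooth unit section $\sigma$ over
$M\setminus\Gamma$ which equals $\zeta/|\zeta|$ near $\Gamma$. The section
$s=\sqrt{c_\theta-f}\,\sigma$ extends smoothly across $\Gamma$ and
satisfies \eqref{eq:square}.
\end{proof}

\subsection{The closure of the realizable set for a fixed form}

\begin{corollary}
Suppose that $n\ge2$, or that $n=1$ and $2e(\xi)=0$, and fix $\alpha$. In
both the $C^0$ and the $C^\infty$ topology, the closure in $C^\infty(M,\R)$
of the set of $\alpha$-realizable functions consists of those
$f\le c_\theta$ which satisfy \eqref{eq:ergodic} for all invariant
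probability measures. Moreover, put
\[
 c_*=c_\theta-\sup_\mu\Lambda_\alpha(\mu)^2 .
\]
Then every constant less than $c_*$ is $\alpha$-realizable, and no
$\alpha$-realizable function is everywhere greater than $c_*$.
\end{corollary}

\begin{proof}
The conditions $f\le c_\theta$ and \eqref{eq:ergodic} are necessary and are
preserved by uniform limits. If $f$ satisfies them, then for every
$\varepsilon>0$ the function $f-\varepsilon$ satisfies \eqref{eq:square}
and the strict inequalities. It is therefore $\alpha$-realizable by
Theorem~\ref{thm:form}(ii). The statement on constants is the case
$f=c_*$. If $f$ is $\alpha$-realizable, then \eqref{eq:ergodic} gives
$\sqrt{c_\theta-\min f}\ge\sup_\mu\Lambda_\alpha(\mu)$, so
$\min f\le c_*$.
\end{proof}

\begin{remark}[Equality]\label{rem:borderline}
Consider the constant function $f=c_\theta$, which satisfies
\eqref{eq:square} with $s=0$. For the standard form on $S^3$, whose Reeb
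flow is the Hopf flow, equality holds in \eqref{eq:ergodic} and $f$ is
$\alpha$-realizable. For $\alpha=\cos z\,dx+\sin z\,dy$ on $T^3$, the
differential of the Reeb flow grows linearly. All Lyapunov exponents
vanish, so equality holds again, and every smooth function less than
$c_\theta$ is $\alpha$-realizable. The constant $c_\theta$ is not, because
a flow with unbounded differential preserves no metric. Thus the
inequality cannot be made strict in Theorem~\ref{thm:form}(i), and
strictness cannot be omitted in Theorem~\ref{thm:form}(ii).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Blair}
D.~E.~Blair,
\emph{Riemannian Geometry of Contact and Symplectic Manifolds},
2nd ed., Progr. Math. 203, Birkh\"auser, 2010.

\bibitem{BN}
J.~Bochi and A.~Navas,
A geometric path from zero Lyapunov exponents to rotation cocycles,
\emph{Ergodic Theory Dynam. Systems} 35 (2015), 374--402.

\bibitem{Boothby}
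W.~M.~Boothby,
Transitivity of the automorphisms of certain geometric structures,
\emph{Trans. Amer. Math. Soc.} 137 (1969), 93--100.

\bibitem{CH}
S.~S.~Chern and R.~S.~Hamilton,
On Riemannian metrics adapted to three-dimensional contact manifolds,
in \emph{Arbeitstagung Bonn 1984}, Lecture Notes in Math. 1111,
Springer, 1985, 279--308.

\bibitem{EKM}
J.~B.~Etnyre, R.~Komendarczyk and P.~Massot,
Tightness in contact metric 3-manifolds,
\emph{Invent. Math.} 188 (2012), 621--657.

\bibitem{Gromov}
M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hoz1}
S.~Hozoori,
Ricci curvature, Reeb flows and contact 3-manifolds,
arXiv:1911.11109.

\bibitem{Hoz2}
S.~Hozoori,
Anosov contact metrics, Dirichlet optimization and entropy,
arXiv:2311.15397.

\bibitem{Karcher}
H.~Karcher,
Riemannian center of mass and mollifier smoothing,
\emph{Comm. Pure Appl. Math.} 30 (1977), 509--541.

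\bibitem{Kingman}
J.~F.~C.~Kingman,
The ergodic theory of subadditive stochastic processes,
\emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{Nash}
J.~Nash, $C^1$ isometric imbeddings,
\emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{Oseledets}
V.~I.~Oseledets,
A multiplicative ergodic theorem. Lyapunov characteristic numbers for
dynamical systems,
\emph{Trans. Moscow Math. Soc.} 19 (1968), 197--231.

\bibitem{Schreiber}
S.~J.~Schreiber,
On growth rates of subadditive functions for semiflows,
\emph{J. Differential Equations} 148 (1998), 334--350.

\bibitem{Sturm}
K.-T.~Sturm,
Probability measures on metric spaces of nonpositive curvature,
in \emph{Heat Kernels and Analysis on Manifolds, Graphs, and Metric
Spaces}, Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

\bibitem{SS}
R.~Sturman and J.~Stark,
Semi-uniform ergodic theorems and applications to forced systems,
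\emph{Nonlinearity} 13 (2000), 113--143.

\bibitem{Wilson}
F.~W.~Wilson,
On the minimal sets of non-singular vector fields,
\emph{Ann. of Math.} 84 (1966), 529--536.

\end{thebibliography}

\end{document}
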